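# A formal frame for integrable curve flows on Adjoint orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Terng and Thorbergsson showed that the development map turns each flow in the soliton hierarchy of a compact Lie group into a geometric curve flow on an Adjoint orbit, Hamiltonian for a sequence of Poisson operators. We give a short proof that assumes no result from soliton theory. One formal frame along the curve supplies both the flows and the Hamiltonians, and one variation formula, used three times, relates them. The proof treats principal and singular orbits together and gives the Hamiltonians in closed form.

*Keywords:* curve flows, Adjoint orbits, recursion operators, formal diagonalization.

*Mathematics Subject Classification:* 37K10, 37K25, 53C35.

## 1. Introduction

Three familiar soliton equations can be rewritten as motions of a curve in an Adjoint orbit. The non-linear Schrödinger equation becomes the Heisenberg ferromagnet $\gamma_t=\gamma\times\gamma_{xx}$ on $S^2$ ([ZT]). Its matrix version becomes the Schrödinger flow $\gamma_t=[\gamma,\gamma_{xx}]$ on a Grassmannian ([TeU]). The $n$-wave equation becomes Ferapontov's shape operator flow on a principal orbit ([F2]). Terng and Thorbergsson proved a theorem containing all three ([TT, Theorem 2.8 and Corollary 2.10]; see [Te] for a survey). Our purpose is to give a simpler proof of it.

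We begin with the objects in the statement. Let $U$ be a compact connected Lie group, realized by matrices, and let $\langle\ ,\ \rangle$ be an invariant inner product on its Lie algebra $\mathcal U$. Let $M_a$ be the Adjoint orbit of $a\in\mathcal U$. Its normal space at $y$ is the centralizer $\mathcal U_y$, and $J_y(v)=[v,y]$ is invertible on its tangent space $\mathcal U_y^\perp$. We write $Z^\top$ for tangential parts, $A$ for the shape operator, $\pi_0,\pi_1$ for the projections onto $\mathcal U_a,\mathcal U_a^\perp$, and $\mathcal S$ for the Schwartz class. Integrals without limits are over $\mathbb R$.

Fix $b\in\mathcal U$ invariant under the stabilizer $U_a$. This covers both cases of [TT]: $a$ regular with $b\in\mathcal U_a$, and $a$ arbitrary with $b=a$. Then $[\mathcal U_a,b]=0$, and $\hat b(gag^{-1})=gbg^{-1}$ is a normal field on $M_a$.

For $u\in\mathcal S(\mathbb R,\mathcal U_a^\perp)$, define $Q_n=Q_{b,n}(u)$ by
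$$Q_0=b,\qquad (Q_n)_x+[u,Q_n]=[Q_{n+1},a],\qquad Q_n\in\mathcal S(\mathbb R,\mathcal U)\ \text{ for } n\ge1. \tag{1.1}$$
We will see that (1.1) has exactly one solution, and that $\sum Q_n\lambda^{-n}$ is formally conjugate to $b$, as required in [TT]. For $j\ge1$ and $n\geq 0$, the *$(b,j)$-flow* and the functional $F_{b,n}$ are
$$u_t=(Q_j)_x+[u,Q_j],\qquad F_{b,n}(u)=-\frac1{n+1}\int\langle Q_{n+2},a\rangle\,dx. \tag{1.2}$$
The Poisson operators of the hierarchy are $J_k=(P_uJ_a^{-1})^kJ_a$, where
$$P_u(v)=v_x+\pi_1[u,v]+[u,h],\qquad h=-\int_{-\infty}^x\pi_0[u,v]. \tag{1.3}$$
The Hamiltonian flow of $H$ for an operator $L$ means the flow of $L\nabla H$, with $\nabla$ the $L^2$ gradient. The Jacobi identity for $J_k$ is background in [TT] and plays no part in the proof.

Let $C_a(\mathbb R,M_a)$ consist of the smooth curves $\gamma$ in $M_a$ with $\gamma(-\infty)=a$ and $\gamma_x\in\mathcal S$. Each has a unique frame $g:\mathbb R\to U$ with
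$$\gamma=gag^{-1},\qquad g^{-1}g_x\in\mathcal S(\mathbb R,\mathcal U_a^\perp),\qquad g(-\infty)=e, \tag{1.4}$$
and the *development map* is $\Phi(\gamma)=g^{-1}g_x$. Two operators act on tangent fields along $\gamma$. One is $J=J_\gamma$. The other is $\Lambda\xi=(\xi+\eta)_x$, where $\eta$ is the normal field that vanishes at $-\infty$ and makes this derivative tangent. Put
$$R=\Lambda J^{-1},\qquad L_k=R^kJ .$$
The operator $R$ turns out to be injective, and negative powers denote inverses on the image.

We prove the following.

(i) $\Phi(\gamma)$ solves the $(b,j)$-flow if and only if
$$\gamma_t=(\Lambda J^{-1})^{j-1}\big(\hat b(\gamma)_x\big)=-(\Lambda J^{-1})^{j-1}A_{\hat b(\gamma)}(\gamma_x). \tag{1.5}$$

(ii) The Hamiltonians are expressed through $J$, $\Lambda$ and the shape operator by
$$F_{b,n}(\Phi(\gamma))=-\frac1{n+1}\int x\,\big\langle J^{-1}(\Lambda J^{-1})^{n+1}A_{\hat b(\gamma)}(\gamma_x),\ \gamma_x\big\rangle\,dx. \tag{1.6}$$

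(iii) Whenever $F_{b,j-k}$ is defined, that is, for $k\le j$, equation (1.5) is the Hamiltonian flow of $F_{b,j-k}\circ\Phi$ for $L_{k-2}=\Phi^*(J_k)$.

The proof in [TT] transports the Hamiltonian theory of (1.2) to curves. It quotes the existence and decay of the $Q_n$ ([Sa]), the formula for $\nabla F_{b,n}$, and the computation of $d\Phi$ and $\Phi^*(J_k)$ in [TeU]. It then treats the tangential and normal parts of $gQ_ng^{-1}$ separately, by an induction with a new antiderivative at each step.

Here we work on the curve from the start. An algebraic recursion produces a formal frame, from which the existence and decay of the $Q_n$ can be read off. The Hamiltonians and their gradients are two coefficients of a single identity, (3.5). The normal parts of $gQ_ng^{-1}$ are never computed: one integration by parts replaces that induction and gives the closed formula (1.6).

The tools are classical. The statements of Section 2 are due to Terng and Uhlenbeck [TeU], and the equation $g_x=wg$ used there is Kato's [K]. The formal frame is the diagonalization of Drinfeld and Sokolov [DS], applied to $\partial_x+\lambda\gamma$. Their method is used in [GGMV] to find conserved densities of a generalized ferromagnet. Comparing a variation with a $\lambda$-derivative is the idea behind Tu's trace identity [Tu]. The recursion (3.3) occurs in the work of Langer and Perline [LP] and in the theory of the pole gauge ([GVY], [YV]). Formulas for conserved quantities through powers of a recursion operator are also known from scattering theory ([GVY]). What this paper adds is the short route from these ideas to the whole theorem.

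Section 2 sets up the development map, Section 3 builds the formal frame and proves the theorem, and Section 4 derives the other results listed in the introduction of [TT] for Adjoint $U$-orbits.

## 2. The development map

Let $f$ be group valued and $B$ Lie algebra valued, both depending on $x$ and a parameter $s$. The product rule gives our variation formula:
$$(f^{-1}f_x+f^{-1}Bf)_s=f^{-1}\big(B_s+Z_x+[B,Z]\big)f,\qquad Z=f_sf^{-1}. \tag{2.1}$$

First we check that $\Phi$ is a well defined bijection. Conditions (1.4) force $g_xg^{-1}$ to be the tangent field $w=J^{-1}\gamma_x$. Since $w\in\mathcal S$, the problem $g_x=wg$, $g(-\infty)=e$ has a unique solution. It satisfies (1.4), because
$$(g^{-1}\gamma g)_x=g^{-1}(\gamma_x-[w,\gamma])g=0.$$
Solving $g_x=gu$, $g(-\infty)=e$ gives the inverse of $\Phi$.

A family of curves, in particular a solution of a flow, is called *smooth* if $s\mapsto\gamma_x$ is smooth into $\mathcal S$. The Picard series of the two linear equations above can be differentiated termwise in $s$. So $\gamma$ is a smooth family exactly when $u=\Phi(\gamma)$ is, and then $g_s(-\infty)=0$.

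Let $T_\gamma$ be the space of tangent fields $\xi$ along $\gamma$ with $\xi(-\infty)=0$ and $\xi_x\in\mathcal S$. Call $Z:\mathbb R\to\mathcal U$ *admissible* if $Z(-\infty)=0$ and $Z_x$ is a Schwartz field tangent to $M_a$ along $\gamma$.

**2.1 Proposition.**

(i) *Each $\xi=gvg^{-1}\in T_\gamma$ is the tangential part of exactly one admissible $Z$, and $\Lambda\xi=Z_x=gP_u(v)g^{-1}$. Hence an admissible $Z$ is determined by either of $[Z,\gamma]$ and $Z_x$, and $R$ is the injective operator on $T_\gamma$ given by*
$$R[Z,\gamma]=Z_x. \tag{2.2}$$

(ii) *For a smooth family of curves, $Z=g_sg^{-1}$ is admissible, and*
$$\gamma_s=[Z,\gamma],\qquad gu_sg^{-1}=Z_x. \tag{2.3}$$

PROOF. Write $Z=g(v+h)g^{-1}$ with $h$ valued in $\mathcal U_a$. Then
$$g^{-1}Z_xg=v_x+h_x+[u,v]+[u,h],$$
whose $\mathcal U_a$-component is $h_x+\pi_0[u,v]$. So $Z$ is admissible exactly when $h$ is as in (1.3). Since $[Z,\gamma]=JZ^\top$, this proves (i). For (ii), differentiate $\gamma=gag^{-1}$, and take $f=g$, $B=0$ in (2.1). ∎

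Every admissible $Z$ occurs in (ii), for the family $u+s\,g^{-1}Z_xg$. So $T_\gamma$ is the tangent space of $C_a(\mathbb R,M_a)$, and $d\Phi(\xi)=g^{-1}(R\xi)g$ maps it bijectively onto $\mathcal S(\mathbb R,\mathcal U_a^\perp)$.

The next proposition serves only to identify $L_{k-2}$ with the pull-back $\Phi^*(J_k)$. By definition, the pull-back sends $d\Phi^*v$ to $d\Phi^{-1}(J_kv)$, where $d\Phi^*$ is the $L^2$ adjoint.

**2.2 Proposition.** *Let $V$ be admissible and Schwartz, and let $v=g^{-1}V^\top g$. Then $d\Phi^*v=J^{-1}V_x$, and $\Phi^*(J_k)$ agrees with $L_{k-2}$ on this field.*

PROOF. For admissible $Z$,
$$\int\langle v,d\Phi[Z,\gamma]\rangle=\int\langle V,Z_x\rangle=-\int\langle V_x,Z\rangle=\int\langle J^{-1}V_x,[Z,\gamma]\rangle .$$
By Proposition 2.1, $g(J_kv)g^{-1}=R^k[V,\gamma]=R^{k-1}V_x$. So $d\Phi^{-1}(J_kv)=R^{k-2}V_x=L_{k-2}(J^{-1}V_x)$. For $k<0$, each side is defined when the other is. ∎

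**2.3 Remark.** This is the natural domain for the identity $\Phi^*(J_k)=L_{k-2}$. If $v$ is any Schwartz map and $V$ is the admissible extension of $gvg^{-1}$, then $\int\langle P_uv,v\rangle=\frac12|V(+\infty)|^2$. So the $v$ of Proposition 2.2 form the largest subspace of $\mathcal S(\mathbb R,\mathcal U_a^\perp)$ on which $P_u$ is skew.

## 3. Curve flows and Hamiltonians from a formal frame

All series in $\lambda^{-1}$ are formal, so each coefficient below is a finite sum.

**3.1 Proposition.** *There is a series $Y=\sum_{n\ge1}Y_n\lambda^{-n}$ of Schwartz fields along $\gamma$ such that $f=e^Yg$ satisfies*
$$D:=f^{-1}f_x+\lambda f^{-1}\gamma f=\lambda a+\sum_{n\ge1}D_n\lambda^{-n},\qquad D_n\in\mathcal S(\mathbb R,\mathcal U_a). \tag{3.1}$$
*In a smooth family of curves, $Y_n$ and $D_n$ vary smoothly in $\mathcal S$.*

PROOF. For any $Y$,
$$gDg^{-1}=w+e^{-Y}(e^Y)_x+\lambda e^{-Y}\gamma e^Y=\lambda\gamma+\sum_{n\ge0}\big(E_n-[Y_{n+1},\gamma]\big)\lambda^{-n}.$$
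Here $E_0=w$. For $n\ge1$, $E_n$ is a Lie polynomial in $\gamma$ and the $Y_i,(Y_i)_x$ with $i\le n$, and each of its terms contains some $Y_i$ or $(Y_i)_x$.

Define $Y_{n+1}=J^{-1}E_n^\top$. Then $gD_ng^{-1}$ is the normal part of $E_n$, which is zero for $n=0$. Decay and smooth dependence pass from $w$ to every $E_n$ and $Y_n$ by induction. ∎

Now put
$$W=fbf^{-1}=e^Y\,\hat b(\gamma)\,e^{-Y}=\sum_{n\ge0}W_n\lambda^{-n}.$$
Then $W_0=\hat b(\gamma)$, and $W_n\in\mathcal S$ for $n\geq1$. Since $b$ commutes with $\mathcal U_a$,
$$W_x+[\lambda\gamma,W]=f[D,b]f^{-1}=0, \tag{3.2}$$
that is,
$$(W_n)_x=[W_{n+1},\gamma]. \tag{3.3}$$
In particular, $W_n$ is admissible for $n\ge1$.

Conjugation by $g$ turns the recursion in (1.1) into (3.3). So $Q_n=g^{-1}W_ng$ solves (1.1), and its generating series is conjugate to $b$. There is no other solution, because the admissible field $W_{n+1}$ is determined by $[W_{n+1},\gamma]=(W_n)_x$.

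Set $X_j=[W_j,\gamma]$. By (2.2) and (3.3), $RX_j=X_{j+1}$ for $j\ge1$. Also $X_1=\hat b(\gamma)_x$, and this field is tangent, so it equals $-A_{\hat b(\gamma)}(\gamma_x)$. Therefore
$$X_j=R^{j-1}\big(\hat b(\gamma)_x\big)=-R^{j-1}A_{\hat b(\gamma)}(\gamma_x). \tag{3.4}$$

**3.2 Proposition.** *For $n\ge0$,*
$$F_{b,n}\circ\Phi=\int\langle D_{n+1},b\rangle\,dx,\qquad \nabla(F_{b,n}\circ\Phi)=W_{n+2}^\top=J^{-1}X_{n+2}.$$

PROOF. Let $s$ be either $\lambda$ or the parameter of a smooth family of curves. Take $B=\lambda\gamma$ in (2.1) and pair with $b$. By (3.2), $\langle[B,Z],W\rangle=\langle Z,W_x\rangle$. Hence
$$\langle D_s,b\rangle=\langle(\lambda\gamma)_s,W\rangle+\langle Z,W\rangle_x. \tag{3.5}$$
Moreover,
$$\langle Z,W\rangle=\langle f^{-1}f_s,b\rangle=\langle g^{-1}g_s,b\rangle+\langle e^{-Y}(e^Y)_s,\hat b(\gamma)\rangle .$$
The first summand does not involve $\lambda$, and the second has Schwartz coefficients. So at every negative power of $\lambda$, the last term of (3.5) integrates to zero.

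For $s=\lambda$, the coefficient of $\lambda^{-n-2}$ gives the first claim:
$$-(n+1)\int\langle D_{n+1},b\rangle=\int\langle\gamma,W_{n+2}\rangle=\int\langle a,Q_{n+2}\rangle .$$
For a family of curves, the coefficient of $\lambda^{-n-1}$ gives the second:
$$\frac{d}{ds}\int\langle D_{n+1},b\rangle=\int\langle\gamma_s,W_{n+2}\rangle .\qquad ∎$$

**3.3 Theorem** ([TT]). *Let $a\in\mathcal U$, let $b$ be invariant under $U_a$, and let $j\ge1$.*

(i) *Under $\Phi$, the $(b,j)$-flow corresponds to the curve flow (1.5). For $j=1$ this is $\gamma_t=-A_{\hat b(\gamma)}(\gamma_x)$.*

(ii) *For $n\geq0$, the functional $F_{b,n}\circ\Phi$ is given by (1.6).*

(iii) *For $k\le j$, equation (1.5) is the Hamiltonian flow of $F_{b,j-k}\circ\Phi$ for $L_{k-2}=\Phi^*(J_k)$.*

PROOF. (i) Let $Z=g_tg^{-1}$. By (2.3), the $(b,j)$-flow says that $Z_x=(W_j)_x$. By (2.3) and (3.4), equation (1.5) says that $[Z,\gamma]=[W_j,\gamma]$. Both $Z$ and $W_j$ are admissible, so each equation is equivalent to $Z=W_j$.

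(ii) The function $\varphi=\langle Q_{n+2},a\rangle=\langle W_{n+2},\gamma\rangle$ is Schwartz. Since $(W_{n+2})_x$ is tangent and $\gamma$ is normal,
$$\varphi_x=\langle W_{n+2},\gamma_x\rangle=\langle J^{-1}X_{n+2},\gamma_x\rangle .$$
Now (1.6) follows from $\int\varphi=-\int x\varphi_x$ and (3.4).

(iii) By Proposition 3.2 and (3.4),
$$L_{k-2}\nabla(F_{b,j-k}\circ\Phi)=R^{k-2}X_{j-k+2}=X_j .$$
This gradient is $J^{-1}V_x$ for the admissible Schwartz field $V=W_{j-k+1}$. So $\Phi^*(J_k)$ takes the same value on it, by Proposition 2.2. ∎

## 4. Commuting flows and examples

**4.1 Corollary.** *The functionals $F_{b,n}\circ\Phi$, for all $b$ and $n$, are conserved by all the flows (1.5) and are in involution for every $L_k$ with $k\ge0$. The flows commute.*

PROOF. Let $W'$ be the series belonging to a second element $b'$, and put $I(p,q)=\int\langle W_p,[W'_q,\gamma]\rangle$ for $p\ge1$, $q\ge0$. By (3.3) and integration by parts, $I(p,q)=I(p+1,q-1)$ for $q\geq1$. Also $I(p,0)=0$, since $W_0'$ is normal. So $I$ vanishes identically.

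The derivative of $F_{b,n}\circ\Phi$ along the $(b',j)$ curve flow is $I(n+2,j)=0$. Involutivity follows from Theorem 3.3(iii). By the case $k=0$ of that statement, the flows (1.2) are Hamiltonian for the constant skew operator $J_a$, with Hamiltonians in involution. Hence they commute, and so do the curve flows. ∎

**4.2 Remark.** For $j\ge3$, the theorem makes (1.5) Hamiltonian for both $J=L_0$ and $\Lambda=L_1$. For $j=2$ it covers $J$. The remaining cases fall outside the range $k\le j$, but they can be handled on curves with the same limit at $+\infty$ as a fixed curve $\gamma_0$.

The field $\hat b(\gamma)-b$ is admissible, so $X_1=\Lambda(-b^\top)$, and $-b^\top$ is the gradient of $-\int\langle\gamma-\gamma_0,b\rangle$. Next, $X_1=JW_1^\top$ and $X_2=\Lambda W_1^\top$. The coefficient of $\lambda^0$ in (3.5) gives
$$\int\langle\gamma_s,W_1\rangle=-\langle g^{-1}g_s,b\rangle\big|_{x=+\infty}.$$
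Here $g(+\infty)$ stays in one coset of $U_a$, on which the form $\langle g^{-1}dg,b\rangle$ is closed. So $W_1^\top$ is the gradient of a holonomy angle, which may be multivalued.

**4.3 Example.** Let $M_a$ be Hermitian symmetric, with $J^2=-1$, and take $b=a$. Then $W_1=[Y_1,\gamma]=w=[\gamma,\gamma_x]$. So the $(a,2)$-flow corresponds to the Schrödinger flow
$$\gamma_t=(W_1)_x=[\gamma,\gamma_{xx}]=[\gamma,\nabla_{\gamma_x}\gamma_x].$$
By (1.6), its Hamiltonian for $J$ is the energy:
$$F_{a,0}\circ\Phi=\int x\langle J^{-1}w_x,Jw\rangle=-\int x\langle w_x,w\rangle=\tfrac12\int|\gamma_x|^2 .$$

**4.4 Example.** Let $a$ be regular, and let $a_1,\dots,a_r$ be an orthonormal basis of $\mathcal U_a$. The Gauss and Weingarten formulas, applied to $Z=\xi+\sum h_i\hat a_i$, show that $\Lambda$ is Ferapontov's operator ([F1]):
$$\Lambda\xi=\nabla_{\gamma_x}\xi-\sum_i h_iA_{\hat a_i}(\gamma_x),\qquad h_i=-\int_{-\infty}^x\langle \mathrm{II}(\xi,\gamma_x),\hat a_i\rangle .$$
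If $p$ is an invariant polynomial on $\mathcal U$, then $\nabla p$ is equivariant, so $b=\nabla p(a)$ has $\hat b=\nabla p$ on $M_a$. Thus the flows $\gamma_t=(\Lambda J^{-1})^{j-1}\big(\nabla p(\gamma)_x\big)$ are instances of (1.5), and they commute.
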